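# A short proof of global regularity for Nernst–Planck–Stokes systems far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin, Ignatova and Lee proved that the three-dimensional Nernst–Planck–Stokes system with arbitrary Dirichlet data has global strong solutions, for two species or for many species with equal diffusivities. The same holds with Navier–Stokes coupling as long as the velocity is regular. We give a short, complete proof of both cases at once. One identity, in which the velocity does not appear, gives both positivity and a uniform $L^4$ bound for the concentrations. The rest is a contraction argument and Grönwall's inequality.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary. We consider

$$\partial_t c_i+u\cdot\nabla c_i=D_i\operatorname{div}(\nabla c_i+z_ic_i\nabla\Phi),\qquad i=1,\dots,m,\tag{1}$$

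$$-\epsilon\Delta\Phi=\rho:=\sum_i z_ic_i,\tag{2}$$

$$\partial_tu+\kappa\,u\cdot\nabla u-\nu\Delta u+\nabla p=-K\rho\nabla\Phi,\qquad \operatorname{div}u=0,\tag{3}$$

$$c_i=\gamma_i,\qquad \Phi=W,\qquad u=0\qquad\text{on }\partial\Omega.\tag{4}$$

The constants $D_i,\epsilon,\nu,K$ are positive, and $\kappa=0$ (Stokes) or $\kappa=1$ (Navier–Stokes). The functions $\gamma_i\ge0$ and $W$ are smooth and independent of time.

Write $c=(c_1,\dots,c_m)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. Let $V$ be the space of divergence-free fields in $H_0^1(\Omega)^3$, with $\|u\|_V=\|\nabla u\|_2$. As in [1], a *strong solution* on $[0,T]$ is a vector

$$y=(c,u)\in X_T:=L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$$

satisfying (1)–(3) in distributions and (4) in the sense of traces. We assume:

> **(H)** There are numbers $z_-<0<z_+$ and $D_\pm>0$ such that each pair $(z_i,D_i)$ equals $(z_+,D_+)$ or $(z_-,D_-)$.

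Constants $C$ and $a>0$ depend only on $\Omega$, the parameters and the boundary data.

**Theorem.** *Assume (H). Let $u(0)\in V$, and let $0\le c_i(0)\in H^1$ have trace $\gamma_i$. Then (1)–(4) has a unique strong solution on a maximal interval $[0,T_*)$, with the following properties.*

**(a)** *For all $t<T_*$ we have $c_i(t)\ge0$ and*
$$\|c(t)\|_4\le C\,(1+\|c(0)\|_4).$$
*This constant is independent of $\epsilon,\nu,K$ and $W$.*

**(b)** *Put $R(T)=\int_0^T\|\rho\|_4^2\,dt$ and $U(T)=\int_0^T\|u\|_V^4\,dt$. For all $T<T_*$,*
$$\sup_{t\le T}\|c(t)\|_{H^1}^2+\int_0^T\|c\|_{H^2}^2\,dt\le C\big(1+\|c(0)\|_{H^1}^2\big)\,e^{C(T+R(T)+U(T))}.$$

**(c)** *If $\kappa=0$, then $T_*=\infty$. If $\kappa=1$, the solution continues as long as $U$ stays finite: $T_*<\infty$ implies $U(T_*)=\infty$.*

## 2. Previous results and what is new

**The known proof.** The two main theorems of Constantin, Ignatova and Lee [1, §4] give (b) and (c) in two cases:

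- $m=2$, $z_1=1$, $z_2=-1$, with arbitrary $D_1,D_2$;
- arbitrary $m$, $z_i=\pm1$, with $D_1=\dots=D_m$.

Both cases satisfy (H). Their version of (b) has an additional term $\int_0^T\|u\|_2^2\,dt$ in the prefactor. Also, (a) gives $R(T)\le CT(1+\|c(0)\|_4)^2$, which implies their exponential bound on $R(T)$. So the theorem above contains both of their theorems.

The proof in [1] estimates $c_i-\Gamma_i$ in $L^2$, where $\Gamma_i$ extends $\gamma_i$ to $\Omega$. The subtraction creates source terms such as $u\cdot\nabla\Gamma_i$, which tie the estimate to the fluid. To close it, the authors form a weighted sum with the kinetic and electrostatic energies and absorb the errors using a cubic dissipation $\|\rho\|_3^3$. This is done separately in the two cases. Further arguments give positivity and pass from $L^2$ to $L^4$. Lee [4] follows a similar strategy for other boundary conditions.

**Maximum principles.** A pointwise maximum principle for smooth two-species solutions was later proved in [2] and [3, §3], where global existence is quoted from [1]. See also [5, Lemma 2.1]. One could build an existence proof on this principle. That would require upgrading the local strong solution to a classical one, proving positivity, and then running the pointwise argument. The resulting bound involves the supremum of the data, which may be infinite for $H^1$ data.

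**What is new.** The contribution is the proof, in which the single identity (10) below replaces all of those intermediate steps.

| Route | Steps between local existence and the final $H^1$ estimate |
|---|---|
| Proof in [1] | positivity; kinetic energy; electrostatic energy; $L^2$ estimate with cubic dissipation and absorption, once for each case; passage from $L^2$ to $L^4$ |
| Via [2, 3] | bootstrap to classical regularity; positivity; pointwise maximum principle |
| This paper | identity (10), applied directly to strong solutions |

The exponent $4$ is small enough for the identity to hold with $H^1$ data, and large enough to bound $\nabla\Phi$ in $L^\infty$. Hence no iteration or bootstrap is needed.

The test function is not new. It is a Stampacchia truncation, long used for semiconductor drift–diffusion equations, often within a Moser iteration; see [6, 7, 8]. Dividing by the diffusivities and summing over species are ideas from [1]. No result from [1]–[8] is used below.

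## 3. Standard tools

We use the Sobolev embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$, and three textbook facts.

**A product estimate.** By the Hölder and Sobolev inequalities,
$$\|v\cdot\nabla h\|_2\le\|v\|_6\|\nabla h\|_2^{1/2}\|\nabla h\|_6^{1/2}\le C\|v\|_{H^1}\|h\|_{H^1}^{1/2}\|h\|_{H^2}^{1/2}.\tag{5}$$

**The Poisson equation.** The $W^{2,4}$ estimate for the Dirichlet problem [9, Chapter 9] and the embedding $W^{1,4}\subset L^\infty$ give
$$\|\nabla\Phi\|_\infty\le C(1+\|\rho\|_4).\tag{6}$$

**The linear heat and Stokes equations** ([10, §7.1], [11]). Consider either of the problems
$$\partial_tv-D_i\Delta v=f,\quad v|_{\partial\Omega}=\gamma_i,\qquad\text{or}\qquad \partial_tv-\nu\Delta v+\nabla p=f,\quad v(t)\in V.$$
Let $f\in L^2(0,T;L^2)$. Let $v(0)\in H^1$ have trace $\gamma_i$ in the first case, and let $v(0)\in V$ in the second. Then there is a unique solution in $X_T$. It lies in $C([0,T];H^1)$, has $\partial_tv\in L^2(0,T;L^2)$, and satisfies
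$$\frac d{dt}\|\nabla v\|_2^2+a\|v\|_{H^2}^2\le C(1+\|f\|_2^2),\qquad \|v\|_{H^1}^2\le C(1+\|\nabla v\|_2^2).\tag{7}$$
These are the usual energy and Poincaré inequalities, after subtracting the harmonic extension of the boundary data.

In (6) and (7), the terms $1$ can be dropped when the boundary data vanish.

## 4. Proof of the theorem

### Step 1. Local existence and uniqueness

Equations (1) and (3) are heat and Stokes equations with right-hand sides
$$f_i=-u\cdot\nabla c_i+D_iz_i\big(\nabla\Phi\cdot\nabla c_i-\epsilon^{-1}\rho c_i\big),\qquad f_u=-\kappa\,u\cdot\nabla u-K\rho\nabla\Phi.\tag{8}$$
Since $\Phi$ is an affine function of $c$, the vector $F(y)=(f_1,\dots,f_m,f_u)$ has the form $Ly+B(y,y)$, with $L$ linear and $B$ bilinear. By (5), (6) and $\|\rho c_i\|_2\le\|\rho\|_4\|c_i\|_4$,
$$\|Ly\|_2\le C\|y\|_{H^1},\qquad \|B(y,\tilde y)\|_2\le C\|y\|_{H^1}\|\tilde y\|_{H^1}^{1/2}\|\tilde y\|_{H^2}^{1/2}.$$
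In particular, $F$ maps $X_T$ into $L^2(0,T;L^2)$.

Let $Sy$ solve the linear problems with right-hand side $F(y)$ and the given initial and boundary data. Strong solutions are exactly the fixed points of $S$. For $T\le1$, (7) gives $\|S0\|_{X_T}\le r:=C(1+\|c(0)\|_{H^1}+\|u(0)\|_V)$. Since $\int_0^T\|y\|_{H^2}\,dt\le T^{1/2}\|y\|_{X_T}$, it also gives
$$\|Sy-S\tilde y\|_{X_T}\le CT^{1/4}\big(1+\|y\|_{X_T}+\|\tilde y\|_{X_T}\big)\|y-\tilde y\|_{X_T}.\tag{9}$$
If $CT^{1/4}(1+4r)\le\frac12$, then $S$ is a contraction of the closed ball of radius $2r$ into itself. This yields a solution for a time depending only on $r$. Applying (9) on successive short intervals shows that any two strong solutions with the same data agree.

Hence there is a unique maximal solution, and **if $T_*<\infty$, then $\|y(t)\|_{H^1}$ is unbounded on $[0,T_*)$.** For $T<T_*$ we have $y\in C([0,T];H^1)$ and $\partial_ty\in L^2(0,T;L^2)$.

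### Step 2. The identity, and the proof of (a)

Fix $T<T_*$, and let $u,\Phi,\rho$ be those of the solution. Write $s^+=\max(s,0)$.

**Lemma.** *Let $D>0$ and $z,k\in\mathbb R$. Suppose that $h\in X_T$ has $\partial_th\in L^2(0,T;L^2)$ and satisfies*
$$\partial_th+u\cdot\nabla h=D\operatorname{div}(\nabla h+zh\nabla\Phi),\qquad h\le k\ \text{ on }\partial\Omega.$$
*Then $w=(h-k)^+$ satisfies, for almost every $t$,*
$$\frac1D\frac d{dt}\int_\Omega w^4+12\int_\Omega w^2|\nabla w|^2=-\frac z\epsilon\int_\Omega\rho\,(3w^4+4kw^3).\tag{10}$$

*Proof.* Since $H^1\subset L^6$, we have $w^3\in L^\infty(0,T;L^2)$. So $\partial_t(w^4)=4w^3\partial_th$ is integrable in space and time, and $\int w^4$ is absolutely continuous. For almost every $t$ we have $w\in H_0^1\cap L^\infty$, so $w^3,w^4\in H_0^1$.

Multiply the equation by $4w^3/D$ and integrate by parts. The transport term is a multiple of $\int u\cdot\nabla(w^4)=0$. The time derivative and the Laplacian give the left side of (10). Since $h=w+k$ wherever $w>0$, the remaining term is
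$$-z\int_\Omega 12(w+k)w^2\,\nabla w\cdot\nabla\Phi=-z\int_\Omega\nabla(3w^4+4kw^3)\cdot\nabla\Phi.$$
By (2), this equals the right side of (10). ∎

**Positivity.** Take $h=-c_i$ and $k=0$. Then (10) gives
$$\frac d{dt}\int_\Omega w^4\le C\|\rho\|_\infty\int_\Omega w^4.$$
Here $w(0)=0$, and $\|\rho\|_\infty\le C\|c\|_{H^2}$ is integrable in time. Grönwall's inequality gives $w=0$, that is, $c_i\ge0$.

**The $L^4$ bound.** Define
$$n_+=\sum_{z_i>0}|z_i|c_i,\qquad n_-=\sum_{z_i<0}|z_i|c_i,$$
where an empty sum is zero. Then $\rho=n_+-n_-$. By (H), $n_\pm$ satisfies the equation of the lemma with $(z,D)=(z_\pm,D_\pm)$.

Let $M=\max_{\partial\Omega}\sum_i|z_i|\gamma_i$, so that $n_\pm\le M$ on $\partial\Omega$. Put
$$w_\pm=(n_\pm-M)^+,\qquad E=\sum_\pm\frac1{|z_\pm|D_\pm}\int_\Omega w_\pm^4,$$
$$g(s)=3\big((s-M)^+\big)^4+4M\big((s-M)^+\big)^3.$$
Apply (10) to $n_\pm$ with $k=M$, divide by $|z_\pm|$, and add. Because $g$ is nondecreasing,

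$$\boxed{\ \frac{dE}{dt}\le-\frac1\epsilon\int_\Omega(n_+-n_-)\big(g(n_+)-g(n_-)\big)\le0.\ }$$

Thus $E(t)\le E(0)\le C\|c(0)\|_4^4$. Since $0\le|z_i|c_i\le M+w_++w_-$, this proves (a).

### Step 3. Proof of (b) and (c)

Let $Y_i=1+\|\nabla c_i\|_2^2$. By (5) and (6), the right-hand sides (8) satisfy
$$\|f_i\|_2^2\le C\|u\|_V^2\,Y_i^{1/2}\|c_i\|_{H^2}+C(1+\|\rho\|_4^2)\,Y_i,$$
$$\|f_u\|_2^2\le C\kappa\|u\|_V^3\|u\|_{H^2}+C(1+\|\rho\|_4^4).$$
Insert these in (7) and absorb the $H^2$ norms by Young's inequality:
$$\frac{dY_i}{dt}+\frac a2\|c_i\|_{H^2}^2\le C\big(1+\|\rho\|_4^2+\|u\|_V^4\big)Y_i,\tag{11}$$
$$\frac d{dt}\|u\|_V^2\le C\kappa\|u\|_V^4\,\|u\|_V^2+C(1+\|\rho\|_4^4).\tag{12}$$
Grönwall's inequality applied to (11), followed by summation over $i$, gives (b).

To prove (c), suppose that $T_*<\infty$, and that either $\kappa=0$ or $U(T_*)<\infty$. By (a), $\|\rho\|_4$ is bounded on $[0,T_*)$. By (12) and Grönwall's inequality, so is $\|u\|_V$. Therefore $R(T_*)$ and $U(T_*)$ are finite, and (b) bounds $\|c\|_{H^1}$ on $[0,T_*)$. This contradicts Step 1, and the theorem is proved. ∎

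## 5. Complement: smoothness for positive times

The theorems of [1] concern strong solutions, and higher regularity is noted there without proof. For completeness, we show that the solution belongs to $C^\infty(\overline\Omega\times(0,T_*))$, using Angenent's parameter trick [12]. Nothing above depends on this section.

For $\lambda$ near $1$ and $T$ small, $y_\lambda(t)=y(\lambda t)$ is the fixed point of a map $S_\lambda$. This map is defined like $S$, with the Laplacians and $F$ multiplied by $\lambda$. It is smooth in $(\lambda,y)$, because $F$ is a continuous polynomial and the invertible linear problems depend affinely on $\lambda$. By Step 1 it is a contraction, uniformly in $\lambda$. The implicit function theorem shows that $\lambda\mapsto y_\lambda\in X_T$ is smooth.

Differentiating at $\lambda=1$ gives $t^j\partial_t^jy\in X_T$ for every $j$. We may restart at any $t_0<T_*$, with $T$ locally uniform in $t_0$. Hence $y\in C^\infty((0,T_*);H^2)$.

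For $\ell\ge2$, $F$ is a continuous polynomial map from $H^\ell$ to $H^{\ell-1}$. So if $y\in C^\infty((0,T_*);H^\ell)$, then $F(y)-\partial_ty\in C^\infty((0,T_*);H^{\ell-1})$. The stationary Dirichlet and Stokes problems gain two derivatives [9, 11], so $y\in C^\infty((0,T_*);H^{\ell+1})$. Induction on $\ell$ proves the claim, and $\Phi$ is then smooth by (2).

## References

1. P. Constantin, M. Ignatova, F.-N. Lee, *Nernst–Planck–Navier–Stokes systems far from equilibrium*, Arch. Ration. Mech. Anal. 240 (2021), 1147–1168. arXiv:2008.10462.
2. P. Constantin, M. Ignatova, F.-N. Lee, *Interior electroneutrality in Nernst–Planck–Navier–Stokes systems*, arXiv:2011.15057.
3. P. Constantin, M. Ignatova, F.-N. Lee, *Existence and stability of nonequilibrium steady states of Nernst–Planck–Navier–Stokes systems*, arXiv:2205.11553.
4. F.-N. Lee, *Global regularity for Nernst–Planck–Navier–Stokes systems with mixed boundary conditions*, arXiv:2106.01569.
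5. P. Zhang, Y. Zhang, *Quasi-neutral limit of Nernst–Planck–Navier–Stokes system*, arXiv:2401.16680.
6. H. Gajewski, K. Gröger, *On the basic equations for carrier transport in semiconductors*, J. Math. Anal. Appl. 113 (1986), 12–35.
7. M. Bessemoulin-Chatard, C. Chainais-Hillairet, A. Jüngel, *Uniform $L^\infty$ estimates for approximate solutions of the bipolar drift-diffusion system*, arXiv:1702.06300.
8. A. Jüngel, *A review on drift-diffusion equations for memristors: mathematical and numerical analysis*, arXiv:2612.01205.
9. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
11. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, AMS Chelsea, 2001.
12. S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.
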